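# The average character degree and the solvable radical of a finite group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine $G/\mathrm{Sol}(G)$ for every finite group $G$ with average character degree $\mathrm{acd}(G)<256/25$, and find the exact minimum of $\mathrm{acd}(G)$ for each possible quotient. This strengthens a theorem of Ma and Yang on the range $\mathrm{acd}(G)<14/3$. For all finite groups we prove $|G:\mathrm{Sol}(G)|\le \mathrm{acd}(G)^9$. The exponent improves to the optimal $3+\varepsilon$ when finitely many simple groups are excluded. We also show that $\mathrm{acd}$ can increase on passing to a quotient, which answers a question of Moretó.

## 1. Introduction

All groups are finite. We write $\mathrm{acd}(G)$ for the average degree of the irreducible complex characters of $G$, $\mathrm{Sol}(G)$ for the solvable radical, and $k(G)$ for the number of conjugacy classes. We put $L_n(q)=\mathrm{PSL}_n(q)$ and $U_n(q)=\mathrm{PSU}_n(q)$.

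### Previous results

- Moretó and Nguyen [MN] proved that $G$ is solvable if $\mathrm{acd}(G)<16/5$.
- Qian [Q] proved that, for each prime $p\ge5$, the least average degree of a non-$p$-solvable group is $\mathrm{acd}(L_2(p))$.
- Ma and Yang [MY], extending work of Aziziheris and Eivazzadeh, proved that $G$ is solvable if $\mathrm{acd}(G)<14/3$ and $G$ has no chief factor $A_5$.
- Moretó [M] proved that $|G|$ is bounded in terms of $\mathrm{acd}(G)$ when $\mathrm{Sol}(G)=1$. He left open whether $|G:\mathrm{Sol}(G)|$ is so bounded in general. He asked whether $\mathrm{acd}(G/N)\le\mathrm{acd}(G)$ always holds (Question 5.1), and whether $|G:\mathrm{Sol}(G)|\le\mathrm{acd}(G)^4$ (Question 5.2). He reports that Hung proved the latter for simple groups.

### New results

**Theorem A.** *Let $G$ be nonsolvable with $\mathrm{acd}(G)<256/25$. Then $X=G/\mathrm{Sol}(G)$ is one of the fourteen groups below. Moreover $\mathrm{acd}(G)\ge\mathrm{acd}(X)$, with equality if and only if $G'\cap\mathrm{Sol}(G)=1$.*

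| $X$ | $\mathrm{acd}(X)$ | $X$ | $\mathrm{acd}(X)$ |
|---|---|---|---|
| $A_5$ | $16/5$ | $\mathrm{PGL}_2(9)$ | $82/11$ |
| $S_5$ | $26/7$ | $M_{10}$ | $33/4$ |
| $L_2(7)$ | $14/3$ | $L_2(11)$ | $33/4$ |
| $\mathrm{PGL}_2(7)$ | $50/9$ | $\mathrm{P\Gamma L}_2(9)$ | $112/13$ |
| $A_6$ | $46/7$ | $\mathrm{P\Gamma L}_2(8)$ | $96/11$ |
| $S_6$ | $76/11$ | $\mathrm{PGL}_2(11)$ | $122/13$ |
| $L_2(8)$ | $64/9$ | $L_2(13)$ | $92/9$ |

The bound is sharp, since $\mathrm{acd}(A_5\times A_5)=256/25$. In particular, $\mathrm{acd}(G)<14/3$ forces $G/\mathrm{Sol}(G)\in\{1,A_5,S_5\}$, which implies the theorem of Ma and Yang.

**Theorem B.**

(i) *Every finite group satisfies $|G:\mathrm{Sol}(G)|\le\mathrm{acd}(G)^9$.*

(ii) *For each $\varepsilon>0$ there is $M$ such that $|G:\mathrm{Sol}(G)|\le\mathrm{acd}(G)^{3+\varepsilon}$ whenever all simple factors of the socle of $G/\mathrm{Sol}(G)$ have order greater than $M$.*

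Part (i) settles Moretó's boundedness problem. Part (ii) proves his exponent $4$ when finitely many simple socle factors are excluded; we do not settle his Question 5.2 in full. The exponent in (ii) cannot be replaced by $3$, since $\mathrm{acd}(L_2(q))=q^2/(q+1)$ for even $q$.

**Theorem C.** *There is a finite group $G$ with $\mathrm{acd}(G)<\mathrm{acd}(G/\mathrm{Sol}(G))$.*

Thus the inequality in Moretó's Question 5.1 is false, and the inequality in Theorem A does not extend to all groups.

Our method is to replace $\mathrm{acd}$ by a smaller invariant that does pass to quotients. Projective character degrees are also used in [MY]. Lemma 2 adapts a pairing argument of Moretó [M].

We use the classification of finite simple groups. Orders, multipliers, character degrees and subgroup indices of individual groups are taken from the Atlas [At].

## 2. An invariant that passes to quotients

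Cohomology has coefficients in $\mathbb C^\times$. We use the same letter for a $2$-cocycle, its class and its restrictions.

For a cocycle $\alpha$ on $H$, let $\mathrm{Irr}_\alpha(H)$ be the set of irreducible projective $\alpha$-characters. Let $k_\alpha(H)$ be their number and $T_\alpha(H)$ their degree sum, and put $\mathrm{acd}_\alpha(H)=T_\alpha(H)/k_\alpha(H)$. For $K\le H$ we have the standard relations
$$\sum_{\chi\in\mathrm{Irr}_\alpha(H)}\chi(1)^2=|H|,\qquad k_\alpha(H)\le k(H),\qquad T_\alpha(K)\le T_\alpha(H)\le|H:K|\,T_\alpha(K).\tag{1}$$

We recall Clifford theory, which follows from [I, Chapters 6 and 11] applied to a central extension. Let $N\trianglelefteq H$, and let $\theta\in\mathrm{Irr}_\alpha(N)$ be afforded by $V_\theta$. Write $H_\theta$ for its stabilizer and $\ell_\theta=|H:H_\theta|$.

The conjugation action of $H_\theta$ on $\mathrm{End}(V_\theta)$ defines a projective representation on $V_\theta$, of class $\gamma_\theta$ say. There is $\beta_\theta\in H^2(H_\theta/N)$ with
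$$\alpha=\gamma_\theta\cdot\mathrm{inf}(\beta_\theta)\quad\text{on }H_\theta,\tag{2}$$
such that the members of $\mathrm{Irr}_\alpha(H)$ over $\theta$ have degrees $\ell_\theta\theta(1)\psi(1)$, for $\psi\in\mathrm{Irr}_{\beta_\theta}(H_\theta/N)$. If $N$ is perfect, then inflation is injective, and its image is the kernel of restriction to $N$. In that case (2) determines $\beta_\theta$.

Put $t_\theta=T_{\beta_\theta}(H_\theta/N)$, so that $1\le t_\theta\le|H_\theta:N|$. Summing over all $\theta\in\mathrm{Irr}_\alpha(N)$ gives
$$T_\alpha(H)=\sum_\theta\theta(1)t_\theta,\qquad k_\alpha(H)=\sum_\theta\frac{k_{\beta_\theta}(H_\theta/N)}{\ell_\theta}.\tag{3}$$
Hence, for $\lambda>0$,
$$T_\alpha(H)-\lambda k_\alpha(H)\ \ge\ \sum_\theta t_\theta\Bigl(\theta(1)-\frac{\lambda}{\ell_\theta}\Bigr).\tag{4}$$

Now define
$$a(X)=\min\{\,|X:H|\,\mathrm{acd}_\alpha(H)\ :\ H\le X,\ \alpha\in H^2(H)\,\}.$$
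Clearly $1\le a(X)\le\mathrm{acd}(X)$, and $a(X)\le|X:H|\,a(H)$ for $H\le X$.

**Lemma 1.** *If $N\trianglelefteq X$, $H\le X$ and $\alpha\in H^2(H)$, then*
$$|X:H|\,\mathrm{acd}_\alpha(H)\ge|N:H\cap N|\,a(X/N).$$
*In particular, $\mathrm{acd}(X)\ge a(X)\ge a(X/N)$.*

*Proof.* By Clifford theory, the characters over any $\theta\in\mathrm{Irr}_\alpha(H\cap N)$ have mean degree at least $\theta(1)\,a(HN/N)$. So $\mathrm{acd}_\alpha(H)\ge a(HN/N)$. Multiply by $|X:H|=|N:H\cap N|\,|X:HN|$. ∎

## 3. Nonabelian minimal normal subgroups

Let $S$ be a nonabelian simple group. Let $d(S)$ be the least degree greater than $1$ of an irreducible projective representation of $S$. Choose $\sigma\in\mathrm{Irr}(S)$ of largest degree among the characters extending to $\mathrm{Aut}(S)$, and put
$$e(S)=\sigma(1),\qquad f(S)=\min\{d(S),\sqrt{e(S)}\}.$$

The Steinberg character extends to $\mathrm{Aut}(S)$ [F], so $e(L_2(q))\ge q$. Every $S$ not isomorphic to some $L_2(q)$ has $e(S)\ge21$. To see this, use the Steinberg character in Lie type, the character of degree $\binom{n-1}{2}$ for $A_n$ with $n\ge8$, and [At] for the rest. In all cases $e(S)\ge5$ and $f(S)\ge2$.

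Let $N=S_1\times\dots\times S_n\trianglelefteq X$ with $S_i\cong S$, and let $\alpha\in H^2(X)$. As $S_i$ is perfect, it commutes with $C_X(S_i)$ in the twisted group algebra. So each $\theta\in\mathrm{Irr}_\alpha(N)$ is a tensor product of characters $\theta_i\in\mathrm{Irr}_\alpha(S_i)$.

Suppose $N\le I\le X_\theta$, and put $I_i=N_I(S_i)$. The projective representation of $I_i$ on $V_{\theta_i}$ factors through $I_i/C_I(S_i)$. Call its class $\gamma_{\theta_i}$. The projective representation of $I$ on $V_\theta=\bigotimes V_{\theta_i}$ is obtained from these by tensor induction, which acts on cocycles as corestriction. Thus
$$\gamma_\theta|_I=\prod_i\mathrm{cor}_{I_i}^{I}(\gamma_{\theta_i}),\tag{5}$$
where $i$ runs over representatives of the $I$-orbits on the factors.

**Lemma 2.** *Let $N\cong S^n$ be normal in $X$.*

(a) *Suppose $\alpha$ is inflated from $X/N$. For $\theta\in\mathrm{Irr}(N)$, let $\theta^*$ be obtained by interchanging $1_S$ and $\sigma$ in every coordinate. Then $X_{\theta^*}=X_\theta$ and $\beta_{\theta^*}=\beta_\theta$.*

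(b) *We have $a(X)\ge f(S)^n\,a(X/N)$. If $n=1$, then also $a(X)\ge\min\{d(S),(1+e(S))/2\}$.*

*Proof.* (a) The map $\theta\mapsto\theta^*$ commutes with the action of $X$. If $\theta_i\in\{1_S,\sigma\}$, then $\gamma_{\theta_i}=1$, because $\theta_i$ extends to $\mathrm{Aut}(S)$. Now apply (5) and (2).

(b) We induct on $n$. Fix $H\le X$ and $\alpha\in H^2(H)$. Since $|X:HN|\,a(HN/N)\ge a(X/N)$, we may assume $X=HN$. By induction we may then assume that $N$ is minimal normal, so $H$ is transitive on the $S_i$.

Suppose $N\not\le H$. Either all coordinate projections of $H\cap N$ are proper, or $H\cap N$ is a product of at most $n/2$ full diagonal subgroups. Proper subgroups of $S$ have index greater than $d(S)$, and $|S|>d(S)^2$. So $|N:H\cap N|\ge d(S)^n$ in both cases, and Lemma 1 applies.

Now suppose $H=X$. If $\alpha$ is nontrivial on $N$, then by transitivity it is nontrivial on each $S_i$. Every $\theta$ then has degree at least $d(S)^n$, and we are done.

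Otherwise we may take $\alpha$ to be inflated from $X/N$. By (a), the characters lying over $\theta$ or $\theta^*$ have mean degree at least
$$\frac{\theta(1)+\theta^*(1)}2\,a(X/N)\ \ge\ \sqrt{\theta(1)\theta^*(1)}\;a(X/N)\ \ge\ f(S)^n a(X/N).\tag{6}$$
These sets partition $\mathrm{Irr}_\alpha(X)$. The first expression in (6) gives the statement for $n=1$. ∎

**Lemma 3.** *If $S\trianglelefteq X$ and $S\cong A_5$ or $L_2(7)$, then*
$$a(X)\ge\tfrac{16}{5}\min\{a(X/S),\,a(C_X(S))\}.$$

*Proof.* Fix $H$ and $\alpha$. If $S\not\le H$, use Lemma 1 and $|S:H\cap S|\ge5$.

Let $S\le H$, and put $A=H/C_H(S)$. Since $|A:S|\le2$, restriction $H^2(A)\to H^2(S)$ is injective. So all $H$-invariant $\theta\in\mathrm{Irr}_\alpha(S)$ have the same $\gamma_\theta$, and hence the same $\beta_\theta$. The possible degree lists of $\mathrm{Irr}_\alpha(S)$ are
$$1,[3,3],4,5;\qquad[2,2],4,6;\qquad1,[3,3],6,7,8;\qquad[4,4],6,6,8.$$
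An outer automorphism moves exactly the bracketed characters. Therefore the characters of $H$ over invariant $\theta$ have mean degree at least $\frac{16}5a(H/S)$.

For noninvariant $\theta$ we have $\ell_\theta=2$ and $H_\theta/S\cong C_H(S)$. The characters over it have mean degree at least $4a(C_H(S))$. Now multiply by $|X:H|$, and use $|X:H|\ge|C_X(S):C_H(S)|$. ∎

## 4. Proof of Theorem A

**Proposition 4.** *Let $X$ be almost simple. If $X$ is listed in Theorem A, then $a(X)=\mathrm{acd}(X)$, and the minimum is attained only at $H=X$, $\alpha=1$. Otherwise $a(X)\ge11$.*

*Proof.* Let $S$ be the socle of $X$.

**Case 1: $S=L_2(q)$.** For $q\ge23$ we have $d(S)\ge(q-1)/2$, and Lemma 2(b) gives $a(X)\ge11$. So let $q\in\{5,7,8,9,11,13,16,17,19\}$.

The next table lists all almost simple groups $A$ with these socles. For odd $q$, let $s=\pm1$ with $s\equiv q\pmod 4$.

| $A$ | $\mathrm{acd}(A)$ | $\mathrm{acd}_\alpha(A)$ for $\alpha\ne1$ |
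|---|---|---|
| $L_2(q)$, $q$ odd | $\frac{q^2+q+1+s}{q+5}$ | $\frac{q^2+q-1-s}{q+3}$; also $36/5$ and $9$ if $q=9$ |
| $\mathrm{PGL}_2(q)$, $q$ odd | $\frac{q^2+1}{q+2}$ | $\frac{q^2-1}{q}$ |
| $S_6$ | $76/11$ | $26/3$ |
| $M_{10}$ | $33/4$ | $66/7$ |
| $\mathrm{P\Gamma L}_2(9)$ | $112/13$ | $56/5$ |
| $L_2(8)$, $L_2(8).3$ | $64/9$, $96/11$ | none |
| $L_2(16)$, $L_2(16).2$, $L_2(16).4$ | $256/17$, $81/4$, $392/17$ | none |

The unique nontrivial class of $\mathrm{P\Gamma L}_2(9)$ is inflated from its quotient $C_2^2$. Its degrees are $2$, $10$ (six times), $16$, $16$, $18$.

In every row the twisted averages exceed $\mathrm{acd}(A)$, and $\mathrm{acd}(S)\le\mathrm{acd}(A)<2\,\mathrm{acd}(S)$. The groups not listed in Theorem A have $\mathrm{acd}(A)>11$. This settles all pairs $(H,\alpha)$ with $S\le H$.

Suppose $S\not\le H$. For the nine values of $q$, the index $|S:H\cap S|$ is at least $5,7,9,6,11,14,17,18,20$ respectively. This suffices unless $q=9$. For $q=9$, either the index is at least $10$, which suffices, or $H\cap S\cong A_5$. In the latter case Lemma 2(b) gives $|X:H|\,\mathrm{acd}_\alpha(H)\ge12$.

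**Case 2: $S$ is not of the form $L_2(q)$.** Here $e(S)\ge21$, so by Lemma 2(b) we may assume $d(S)\le10$. By [HM], $S$ is then one of
$$A_7,\dots,A_{11},\ L_3(4),\ U_3(3),\ U_4(2),\ U_4(3),\ U_5(2),\ \mathrm{Sp}_6(2),\ \Omega_8^+(2),\ M_{11},\ M_{12},\ M_{22},\ J_2.$$

If $S\not\le H$ and $|X:H|\le10$, then $S=A_n$ and $H\cap S=A_{n-1}$. Lemma 2(b) gives $|X:H|\,\mathrm{acd}_\alpha(H)\ge14$.

Let $S\le H$. Summing over $\theta\in\mathrm{Irr}_\alpha(S)$, put
$$\Sigma^+=\sum\max\{\theta(1)-11,0\},\qquad\Sigma^-=\sum\max\{11-\theta(1),0\}.$$
By (4), it suffices to show that $\Sigma^+\ge|\mathrm{Out}(S)|\,\Sigma^-$.

The Atlas degrees give $\Sigma^-\le29$ in all cases. The maximum comes from the degrees $1,5,5,6,10,10$ of $U_4(2)$. By (1) and the Euclidean triangle inequality,
$$\Sigma^+\ge\sqrt{|S|}-11\sqrt{k(S)}.$$
The right side is at least $29\,|\mathrm{Out}(S)|$ except for three groups, which we check directly.

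- For $A_7$ we have $|\mathrm{Out}(S)|=2$, and every class has $\Sigma^-\le17$ and $\Sigma^+\ge44$.
- For $U_3(3)$ we have $|\mathrm{Out}(S)|=2$, $\Sigma^-=27$ and $\Sigma^+=125$.
- For $L_3(4)$ we have $|\mathrm{Out}(S)|=12$. The trivial class has $\Sigma^-=10$ and $\Sigma^+=306$. The other classes have $\Sigma^-\le6$, and $\Sigma^+>107$ by the displayed bound. ∎

**Proposition 5.** *If $X$ has at least two nonabelian composition factors, counted with multiplicity, then $a(X)\ge256/25$.*

*Proof.* Put $\lambda=256/25=10.24$, and let $X$ be a counterexample of least order. By Lemma 1, $\mathrm{Sol}(X)=1$. The socle has at least two simple factors, because outer automorphism groups of simple groups are solvable. By minimality, Lemma 1 and Proposition 4, every smaller nonsolvable group $Y$ has $a(Y)\ge16/5$.

Choose $(H,\alpha)$ attaining $a(X)$.

**Step 1: $H=X$.** Suppose $H<X$. If $|X:H|\le4$, then $H$ contains the last term of the derived series of $X$, contrary to minimality. If $|X:H|\ge5$ and $H$ is nonsolvable, then $a(X)\ge16$. If $H$ is solvable, its intersection with a product of two socle factors projects properly to each, so $|X:H|\ge25$. Each case is a contradiction.

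**Step 2: $X$ has a unique minimal normal subgroup.** Suppose $N_1$ and $N_2$ are distinct minimal normal subgroups. By Lemma 1 and minimality, each $X/N_i$ has just one nonabelian composition factor. So $N_1$ and $N_2$ are simple.

Lemma 2(b) gives $a(X/N_1)<\lambda/2$. By Proposition 4, $N_2\cong A_5$ or $L_2(7)$. Lemma 3 now gives $a(X)\ge(16/5)^2=\lambda$, a contradiction.

**Step 3: the remaining groups.** The socle is $N=S^n$ with $n\ge2$ and $f(S)^n<\lambda$. Hence $d(S)\le3$ or $e(S)\le10$. It follows that either $n=2$ and $S\in\{A_5,L_2(7),A_6,L_2(8)\}$, or $N=A_5^3$.

Put $A=N_X(S_1)/C_X(S_1)$. No outer automorphism of these four groups fixes an irreducible projective character of degree $2$ or $3$. Therefore:

$(\ast)$ If $A>S$ and some $\theta_i$ has degree $2$ or $3$, then $\ell_\theta\ge2$.

We show in each case that $\mathrm{acd}_\alpha(X)\ge\lambda$, which is a contradiction.

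*Let $N=A_5^3$.* If $\alpha$ is trivial on $N$, the middle term of (6) is at least $5^{3/2}>\lambda$. Otherwise the factors $\theta_i$ have degrees in $\{2,4,6\}$. A negative term in (4) then comes from an invariant $\theta$ of degree $8$. There are at most eight of these. By $(\ast)$ they occur only if $A=S$, in which case $t_\theta\le6$. They contribute at least $-48(2.24)>-108$, while the character of degree $216$ contributes more than $205$.

*Let $n=2$ and $A=S$.* Then $|X:N|=2$. Put $\kappa=k_\alpha(S_1)$, so $\kappa\ge3$. At most $\kappa$ members of $\mathrm{Irr}_\alpha(N)$ are invariant, so
$$k_\alpha(X)\le(\kappa^2+3\kappa)/2\le\kappa^2.$$
Also $T_\alpha(X)\ge T_\alpha(S_1)^2$. Thus $\mathrm{acd}_\alpha(X)\ge\mathrm{acd}_\alpha(S_1)^2\ge\lambda$.

*Let $n=2$, $A>S$, and $\alpha$ nontrivial on $N$.* By $(\ast)$, a negative term in (4) requires $\theta(1)\le5$. So $S=A_5$ and $\theta(1)=4$. There are four such $\theta$, each with $\ell_\theta\ge2$ and $t_\theta\le4$. They contribute at least $-16(1.12)>-18$, while the character of degree $36$ contributes more than $25$.

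*Let $n=2$, $A>S$, and $\alpha$ trivial on $N$.* By Lemma 2(a), we may replace $\theta(1)$ in (4) by $b_\theta=(\theta(1)+\theta^*(1))/2$. There are four possibilities.

- If $\theta_1=\theta_2\in\{1,\sigma\}$, then $b_\theta\ge13$.
- If exactly one factor lies in $\{1,\sigma\}$, then $b_\theta\ge9$ and $\ell_\theta\ge2$.
- If neither does, then either $b_\theta\ge16$, or $b_\theta\ge9$ and $\ell_\theta\ge2$ by $(\ast)$.
- If $\{\theta_1,\theta_2\}=\{1,\sigma\}$, then $b_\theta=e(S)$ and $\ell_\theta\ge2$.

Only the last possibility can give a negative term, and only for $S=A_5$. The two such terms total at least $-8(0.12)>-1$. The character of degree $16$ contributes more than $5$. ∎

*Proof of Theorem A.* Put $R=\mathrm{Sol}(G)$. By Lemma 1, $a(X)\le\mathrm{acd}(G)<256/25$. Propositions 4 and 5 show that $X$ is in the list and that $\mathrm{acd}(G)\ge a(X)=\mathrm{acd}(X)$.

The characters of $G$ over $\theta\in\mathrm{Irr}(R)$ have mean degree $\theta(1)\ell_\theta\,\mathrm{acd}_{\beta_\theta}(G_\theta/R)$. By Proposition 4, equality therefore holds exactly when every $\theta$ is linear and invariant with $\beta_\theta=1$. This says that every $\theta$ extends to a linear character of $G$, which is equivalent to $G'\cap R=1$. ∎

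## 5. Proof of Theorem B(i)

For $S$ of Lie type, let $r$ and $D$ be the rank and dimension of the ambient algebraic group. Let $q$ be the field parameter and $\delta$ the order of the group of outer diagonal automorphisms. For Suzuki and Ree groups the field has order $Q=q^2$. The order formulas and [FG, Theorem 1.1] give
$$q^D/2<\delta|S|<q^D,\qquad k(S)\le27.2\,q^r.\tag{7}$$
We treat the Tits group as sporadic.

**Lemma 6.** *Every nonabelian simple group $S$ satisfies at least one of*
$$\text{(I)}\ \ f(S)^9\ge3\,|\mathrm{Aut}(S)|,\qquad\qquad\text{(II)}\ \ 4\,k(S)^3|\mathrm{Out}(S)|^2\le|S|.$$

*Proof.* We first handle some individual groups using [At].

- Condition (I) holds for $A_5$ (where $f=2$), for $A_7$, $A_8$, $U_4(2)$ (where $f\ge4$), and for $L_3(4)$ (where $f=6$).
- Condition (II) holds for all sporadic groups.
- Condition (II) holds for $A_9$, $A_{10}$, $A_{11}$, $U_4(3)$, $\mathrm{Sp}_6(2)$, $\mathrm{PSp}_6(3)$, $\Omega_7(3)$, $\Omega_8^+(2)$, $G_2(4)$. Their class numbers are $18,24,31,20,30,74,58,53,32$.

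For $A_n$ with $n\ge12$, use $k(A_n)\le2p(n)$, where $p(n)$ counts partitions. Then (II) follows from $256\,p(n)^3\le n!$. This holds for $n=12$, where $p(n)=77$, and persists because $p(n+1)\le2p(n)$.

Now let $S$ be any other group of Lie type. Apart from the Suzuki and Ree groups, we have $|\mathrm{Out}(S)|\le3\delta q$ in ambient type $D_4$, and $|\mathrm{Out}(S)|\le\delta q$ otherwise. In the latter case, (7) shows that (II) follows from
$$q^{D-3r-2}\ge161000\,\delta^3.$$
This inequality holds for the following groups:

- linear and unitary groups with $r\ge6$, using $\delta\le q+1$;
- types $B_r$ and $C_r$ with $r\ge4$, or with $r=3$ and $q\ge4$;
- types $D_r$ and ${}^2D_r$ with $r\ge5$;
- types $F_4$, $E_6$, ${}^2E_6$, $E_7$ and $E_8$.

For the remaining families, the Steinberg character and the Landazuri–Seitz bounds on $d(S)$ [KL, Table 5.3.A] give the estimates below. The individual groups already treated are excluded, and for $L_2(9)$ we use $d(S)=3$.

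| $S$ | $f(S)\ge$ | $3\lvert\mathrm{Aut}(S)\rvert\le$ |
|---|---|---|
| $L_2(q)$, $q\ge7$ | $q^{1/2}$ | $\frac32q^4$ |
| $L_3(q)$, $U_3(q)$, $q\ge3$ | $q^{3/2}$ | $3q^9$ |
| $L_n(q)$, $U_n(q)$, $4\le n\le6$ | $\frac58q^{n-1}$ | $3q^{n^2}$ |
| $\mathrm{PSp}_4(q)$, $q\ge4$ | $q^{3/2}$ | $3q^{11}$ |
| $\mathrm{P\Omega}_8^\pm(q)$, ${}^3D_4(q)$ | $q^4$ | $9q^{29}$ |
| $G_2(q)$, $q\ge3$ | $q^2$ | $3q^{15}$ |
| ${}^2B_2(Q)$, ${}^2G_2(Q)$, $Q\ge8$ | $Q$ | $3Q^8$ |
| ${}^2F_4(Q)$, $Q\ge8$ | $Q^4$ | $3Q^{27}$ |

Each row implies (I). ∎

*Proof of Theorem B(i).* We show that $a(X)^9\ge|X:\mathrm{Sol}(X)|$, by induction on $|X|$. By Lemma 1 we may assume $\mathrm{Sol}(X)=1$.

Suppose $X$ has a minimal normal subgroup $N=S^n$ with $S$ satisfying (I). Let $L/N=\mathrm{Sol}(X/N)$. Then $C_L(N)$ is solvable and normal in $X$, so it is trivial. A solvable permutation group of degree $n$ has order at most $24^{(n-1)/3}<3^n$ [D]. Hence $|L|\le(3|\mathrm{Aut}(S)|)^n$. By Lemma 2(b) and induction,
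$$a(X)^9\ge f(S)^{9n}|X:L|\ge|X|.$$

Otherwise every factor of the socle $N=S_1\times\dots\times S_n$ satisfies (II). We estimate $k(X)$ in the manner of Guralnick and Robinson [GR]. Let $B$ be the kernel of the action on the factors, and let $P=X/B$.

A permutation group of degree $n$ has at most $2^{n-1}$ classes [LP], so $k(P)^3\le4^n|P|$. By Gallagher's inequalities [FG, Lemma 2.1], we have $k(X)\le k(N)\,|B:N|\,k(P)$, and $k(H)\le|X:H|\,k(X)$ for $H\le X$. Thus
$$k(X)^3\le|X:N|\prod_i4\,k(S_i)^3|\mathrm{Out}(S_i)|^2\le|X|.$$

Let $H\le X$ have index $m$. We may assume $m<|X|^{1/9}$. By (1),
$$m\,\mathrm{acd}_\alpha(H)\ge\frac{m|H|^{1/2}}{k(H)}\ge\frac{|X|^{1/2}}{m^{1/2}k(X)}\ge|X|^{\frac12-\frac1{18}-\frac13}=|X|^{1/9}.\qquad∎$$

## 6. Proof of Theorem B(ii)

For a nonabelian simple group $S$, put
$$g(S)=\frac{\min_\alpha\mathrm{acd}_\alpha(S)}{2\,|\mathrm{Out}(S)|^4\,(1+\ln k(S))}.$$

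**Lemma 7.** *If $N=S^n$ is minimal normal in $X$ and $\alpha\in H^2(X)$, then $\mathrm{acd}_\alpha(X)\ge g(S)^n\,a(X/N)$.*

*Proof.* Put $o=|\mathrm{Out}(S)|$. Call the $X$-orbits on $\bigsqcup_i\mathrm{Irr}_\alpha(S_i)$ *colours*. Each colour meets each $\mathrm{Irr}_\alpha(S_i)$ in at least one and at most $o$ characters.

Number the colours $1,\dots,\kappa$ so that their degrees satisfy $d_1\ge\dots\ge d_\kappa$, and choose $j$ maximizing $jd_j$. Then
$$T_\alpha(S_1)/o\le\sum_id_i\le jd_j(1+\ln\kappa).\tag{8}$$

Fix a map $\phi:\{1,\dots,\kappa\}\to\{1,\dots,j\}$ whose fibres have size at most $2\kappa/j$. For each $\theta\in\mathrm{Irr}_\alpha(N)$, choose $\theta'\in\mathrm{Irr}_\alpha(N)$ such that the colour of $\theta'_i$ is the image under $\phi$ of the colour of $\theta_i$, for all $i$. Then $\theta'(1)\ge d_j^n$, and the fibres of $\theta\mapsto\theta'$ have size at most $(2o\kappa/j)^n$.

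We claim that $t_\theta\le o^{2n}t_{\theta'}$. The group $X_\theta$ preserves the colouring of $\theta'$. So $I=X_\theta\cap X_{\theta'}$ has index at most $o^n$ in $X_\theta$.

In the notation of (5), the class $\gamma_{\theta_i}/\gamma_{\theta'_i}$ comes from $I_i/C_I(S_i)$ and is trivial on $S_i$. It is therefore inflated from $I_i/S_iC_I(S_i)$, a group of order at most $o$. Hence it is the class of a projective representation of degree at most $o$ that is trivial on $N$.

Apply tensor induction to these representations. By (5) and (2), we obtain a projective representation $\rho$ of $I/N$ of degree at most $o^n$ and class $\beta_{\theta'}/\beta_\theta$. Every irreducible $\beta_\theta$-representation of $I/N$ occurs in $\bar\rho\otimes W$ for some irreducible $\beta_{\theta'}$-representation $W$. Together with (1), this gives
$$t_\theta\le o^n\,T_{\beta_\theta}(I/N)\le o^{2n}\,T_{\beta_{\theta'}}(I/N)\le o^{2n}t_{\theta'},$$
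as claimed.

By (3), the definition of $a$, and the claim,
$$a(X/N)\,k_\alpha(X)\le\sum_\theta t_\theta\le\Bigl(\frac{2o^3\kappa}{jd_j}\Bigr)^nT_\alpha(X).$$
The lemma follows from (8) and $\kappa\le k_\alpha(S_1)\le k(S)$. ∎

**Lemma 8.** *Let $0<c<1/3$. Then $g(S)\ge|S|^c$ for all but finitely many $S$.*

*Proof.* The denominator of $g(S)$ is bounded by a fixed power of $\log|S|$. For $A_n$, the result follows from $\mathrm{acd}_\alpha(S)\ge|S|^{1/2}/k(S)$ and $k(S)\le2^n$.

Let $S$ be of Lie type in characteristic $p$. With finitely many exceptions, its Schur cover $L$ is the simply connected group of the same type, with centre $Z$ of order prime to $p$. Let $U$ be a Sylow $p$-subgroup of $L$.

A Gelfand–Graev character $\psi^L$ is induced from a linear character $\psi$ of $U$ and is multiplicity-free [St, Theorem 49]. For each $\zeta\in\mathrm{Irr}(Z)$, its summand $(\psi\times\zeta)^L$ lies over $\zeta$ and has degree $|S|_{p'}$. Hence $T_\alpha(S)\ge|S|_{p'}$ for every $\alpha$.

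We have $|S|_p=q^{(D-r)/2}$ and $D\ge3r$. So (7) gives
$$\mathrm{acd}_\alpha(S)\ge\frac{q^{(D-r)/2}}{55\,\delta}\ge\frac{|S|^{1/3}}{55\,|\mathrm{Out}(S)|}.\qquad∎$$

Fix $0<c<1/3$ and a large constant $K$. Define a weight on simple groups by
$$w(A_n)=\max\{1,(n!)^c/K^n\},\qquad w(S)=\max\{1,|S|^c/K\}\ \text{ for other nonabelian }S,$$
and $w=1$ on abelian simple groups. For any group $Y$, let $w(Y)$ be the product of the weights of its composition factors.

By enlarging $K$ we can arrange that $w(S)=1\ge|S|^c/K$ on any given finite set of simple groups. We include $A_5$, $A_6$, $A_8$ and the sporadic groups in this set.

**Lemma 9.** *If $K$ is large enough in terms of $c$, then $w(Y)\le|Y:H|\,w(H)$ whenever $H\le Y$.*

*Proof.* Both sides are multiplicative over a normal series of $Y$. By induction on $|Y|$, we may therefore assume that $Y=S$ is simple with $w(S)>1$, and that $H$ is maximal. So $|S|$ is as large as we wish. Put $m=|S:H|$. We may assume $m<|S|^c$.

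*Alternating groups.* Let $S=A_n$. A proper primitive subgroup has order less than $4^n$ [PS], which is too small. So $H$ is the stabilizer of a subset or of a partition into $l$ equal parts.

It has a normal subgroup $\prod A_{n_i}$ with $\sum n_i=n$. The number $n!/\prod n_i!$ equals $m$ in the first case and $m\cdot l!\le m^2$ in the second. Therefore
$$w(S)\le m^{2c}\prod_i\frac{(n_i!)^c}{K^{n_i}}\le m\,w(H).$$

*Groups of Lie type.* Alavi and Burness [AB] list the maximal subgroups with $|H|\ge|S|^{1/3}$. Here $|H|>|S|^{1-c}$, where $1-c>2/3$ is fixed and $|S|$ is large. Up to automorphisms of $S$, their list leaves only the following:

- a parabolic subgroup, with $S$ of twisted rank at least $2$;
- the stabilizer of a nondegenerate subspace or a nonsingular point in a classical group;
- $\mathrm O^\pm_{2r}(q)<\mathrm{Sp}_{2r}(q)$ with $q$ even;
- a subgroup of type $B_4(q)$ in $F_4(q)$.

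Each comes from an algebraic subgroup of some codimension $h\ge r$, and $m\ge q^h/C$ for an absolute constant $C$. Let $S'$ be a Lie-type composition factor of $H$ of largest dimension $D'$, with dimensions measured over $\mathbb F_q$.

We claim that $D-D'\le3h$. In the parabolic case, the unipotent radical has dimension $h$. The part of a Levi subgroup outside its largest simple factor has dimension at most $h$, as one reads from the root systems. The extreme case is the stabilizer of a $b$-space in $L_n(q)$ with $b\le n/2$, where the inequality is $b^2\le b(n-b)$. For a nondegenerate subspace, the smaller classical factor has dimension at most $h$. In the other cases $D-D'=h$. This proves the claim.

By (7), $|S|/|S'|=O(rm^3)$. Since $r=O(\log m)$ and $m\to\infty$ with $|S|$, this is at most $m^{1/c}$ for large $|S|$. Hence
$$w(S)=|S|^c/K\le m|S'|^c/K\le m\,w(H).\qquad∎$$

*Proof of Theorem B(ii).* Choose $1/(3+\varepsilon)<c'<c<1/3$. Choose $K$ so that Lemma 9 holds, and so that $g(S)\ge w(S)$ whenever $w(S)>1$. This is possible by Lemma 8.

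We first show that $a(Y)\ge w(Y)$ for every group $Y$, by induction on $|Y|$. Pairs $(H,\alpha)$ with $H<Y$ are handled by induction and Lemma 9. For $H=Y$, take a minimal normal subgroup $N$. Then
$$\mathrm{acd}_\alpha(Y)\ge w(N)\,a(Y/N)\ge w(Y).$$
Here the first inequality is Lemma 1 if $w(N)=1$, and Lemma 7 otherwise.

Call a simple group *good* if $w(S)\ge|S|^{c'}$. All but finitely many nonabelian simple groups are good. Let $\pi$ be the finite set of primes dividing the orders of the exceptions.

Let $X=G/\mathrm{Sol}(G)$ have socle $S_1\times\dots\times S_n$ with every $S_i$ good. Let $u$ be the product of the orders of the composition factors of $X$ that are not good. Then
$$\mathrm{acd}(G)\ge w(X)\ge(|X|/u)^{c'}.$$

To bound $u$, let $P$ be the permutation group induced by $X$ on the $S_i$. The nonabelian factors of $P$ that are not good contribute at most the $\pi$-part of $n!$, which is at most $2^{|\pi|n}$.

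Every group has a solvable subgroup whose order is at least the product of the orders of its abelian composition factors. This follows by induction: factor out a minimal normal subgroup if it is abelian, and otherwise pass to the normalizer of one of its Sylow subgroups, using the Frattini argument. So by [D] the abelian factors of $P$ contribute at most $3^n$. Therefore
$$u\le\prod_i3\cdot2^{|\pi|}\,|\mathrm{Out}(S_i)|.$$

For any $\eta>0$, this is at most $|X|^\eta$ once all $|S_i|$ are large enough. Choose $\eta$ with $(1-\eta)c'\ge1/(3+\varepsilon)$. ∎

## 7. Proof of Theorem C

Let $p$ be an odd prime, and let $P$ be the free group of class $2$ and exponent $p$ on six generators. Then $P/P'=V=\mathbb F_p^6$ and $P'=Z(P)=\Phi(P)=\Lambda^2V$.

The characters of $P'$ correspond to the alternating forms $B$ on $V$. Over a form of rank $2j$ lie $p^{6-2j}$ irreducible characters of $P$, each of degree $p^j$.

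Let $z\in\Lambda^2V$ have rank $6$. For $\mu\in\mathrm{Irr}(\langle z\rangle)$, let $k_\mu$ and $T_\mu$ be the number and degree sum of the irreducible characters of $P$ over $\mu$. Scaling $B$ shows that these are the same for all $\mu\ne1$. Put
$$F(x)=\sum_B\omega^{B(z)}x^{\mathrm{rank}(B)/2},$$
where $\omega$ is a primitive $p$th root of unity. For $\mu\ne1$ we then have
$$k_1-k_\mu=p^6F(p^{-2}),\qquad T_1-T_\mu=p^6F(p^{-1}).$$

For $i=0,1,2$,
$$p^{6i}F(p^{-2i})=\sum_B\omega^{B(z)}|\mathrm{rad}\,B|^i=\sum_{v_1,\dots,v_i\in V}\ \ \sum_{B:\ v_1,\dots,v_i\in\mathrm{rad}\,B}\omega^{B(z)}.$$
Each inner sum runs over the annihilator of $v_1\wedge V+\dots+v_i\wedge V$. The elements of this subspace have rank at most $4$, so it does not contain $z$, and the inner sum vanishes.

Since $F(0)=1$ and $\deg F\le3$, we conclude that
$$F(x)=(1-x)(1-p^2x)(1-p^4x).$$
Thus $F(p^{-2})=0$ and $F(p^{-1})>0$. So $k_\mu=k_1$ and $T_\mu<T_1$ for $\mu\ne1$. In particular, $\mathrm{acd}(P)<\mathrm{acd}(P/\langle z\rangle)$.

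Now let $G=N\rtimes P$, where $N=A_5^{|P|/p}$ and $P$ permutes the factors through the regular action of $P/\langle z\rangle$. Then $\mathrm{Sol}(G)=\langle z\rangle$.

Each $\theta\in\mathrm{Irr}(N)$ extends to $NP_\theta$ with $z$ in the kernel, by permuting tensor factors. So the characters of $G$ over $\theta\times\mu$ have degrees $|P:P_\theta|\,\theta(1)\psi(1)$, where $\psi\in\mathrm{Irr}(P_\theta)$ lies over $\mu$.

If $P_\theta<P$, its image $W$ in $V$ is proper, so $z\notin\Lambda^2W=P_\theta'$. Then $\mu$ extends to a linear character of $P_\theta$, and the list of degrees does not depend on $\mu$.

If $P_\theta=P$, as happens for $\theta=1_N$, then each $\mu\ne1$ gives the same number of characters as $\mu=1$, with a smaller degree sum. Hence $\mathrm{acd}(G)<\mathrm{acd}(G/\langle z\rangle)$. ∎
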